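\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Capa}{\mathrm{Cap}}

\title{$L^{p}$ metric geometry of potentials with moving singularities\\ in big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold and $1\le p<\infty$. For every big form $\theta$ and every model type envelope $\psi$ of positive mass we construct a complete geodesic distance $d_p$ on the relative finite energy class $\E^p(X,\theta,\psi)$.

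We then glue all these spaces isometrically into one complete separable metric space, letting both the singularity type and the cohomology class vary freely. Trusiani obtained such a gluing for $p=1$, one K\"ahler class and a totally ordered family of singularities. At points of positive mass, our topology is the coarsest refinement of the weak topology for which mass and energy are continuous.

As consequences, for $p=1$ the Monge-Amp\`ere operator is a homeomorphism in families, and the spaces $\E^p(X,\theta_k,\psi_k)$ converge in a Gromov-Hausdorff sense as soon as $\theta_k\to\theta$, $\psi_k\to\psi$ in $L^1$ and the masses converge.
\end{abstract}

\section{Introduction}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. Darvas \cite{Dar15} proved that the completion of the space of K\"ahler potentials for the $L^p$ Finsler distance $d_p$ is the finite energy class $\E^p(X,\omega)$. For $p=1$ the distance is expressed by the Monge-Amp\`ere energy and by rooftop envelopes, and it induces the \emph{strong topology} of \cite{BBEGZ19}.

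To treat more singular potentials, Darvas, Di Nezza and Lu \cite{DDL18} introduced relative versions of these classes. Let $\theta$ be a smooth closed real $(1,1)$-form with big cohomology class. Let $\psi$ be a $\theta$-psh \emph{model type envelope} whose non-pluripolar mass $V_\psi:=\int_X MA_\theta(\psi)$ is positive (see section \ref{sec:prelim}). One sets
$$
\E^p(X,\theta,\psi):=\Big\{u\in PSH(X,\theta)\,:\, u\le\psi+O(1),\ V_u=V_\psi,\ \int_X|u-\psi|^pMA_\theta(u)<\infty\Big\}.
$$
If $E_\psi$ is the relative energy and $P_\theta(u,v)$ the rooftop envelope, put
$$
\delta(u,v):=E_\psi(u)-E_\psi\big(P_\theta(u,v)\big),\qquad d_1(u,v):=\delta(u,v)+\delta(v,u).
$$
Trusiani \cite{Tru19} showed that $d_1$ is a complete distance on $\E^1(X,\theta,\psi)$. His main theorem says that, for $\theta=\omega$ and for a \emph{totally ordered} family $\mathcal{A}$ of envelopes, the union $X_{\mathcal A}=\bigsqcup_{\psi\in\overline{\mathcal A}}\E^1(X,\omega,\psi)$ has a complete distance $d_{\mathcal A}$ equal to $d_1$ on each piece. The ordering is a strong restriction. Such a family contains at most one envelope of each mass, so it does not allow a pole to move.

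In this paper we remove that hypothesis, and we treat all exponents $p\geq1$ and all big classes at once. We first need the distance on each piece. For $p>1$ define
\begin{equation}\label{eq:dp}
d_p(u,v)^p:=p(p-1)\int_0^\infty\big(\delta(u,v+s)+\delta(v,u+s)\big)s^{p-2}\,ds .
\end{equation}

\begin{theorem}\label{thmA}
Let $\theta$ be big, let $\psi$ be a model type envelope with $V_\psi>0$, and let $1\le p<\infty$. Then $\big(\E^p(X,\theta,\psi),d_p\big)$ is a complete geodesic metric space. For $\theta=\omega$ and $\psi=0$, $d_p$ is Darvas' distance (without volume normalization).
\end{theorem}

Now fix a finite dimensional normed space $\Theta$ of smooth closed real $(1,1)$-forms. The $\omega$-harmonic forms are one choice, and they represent every class. Let $\M^+$ be the set of all pairs $(\theta,\psi)$ with $\theta\in\Theta$ big and $\psi$ a $\theta$-psh model type envelope of positive mass. In $\M^+$ we write $(\theta_k,\psi_k)\to(\theta,\psi)$ if
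\begin{equation}\label{eq:conv}
\theta_k\to\theta,\qquad \psi_k\to\psi\ \text{ in }L^1,\qquad V_{\psi_k}\to V_\psi .
\end{equation}
As in \cite{Tru19}, singularities of zero mass are represented by one point $o$. We set
$$
\X^p:=\{o\}\sqcup\bigsqcup_{(\theta,\psi)\in\M^+}\E^p(X,\theta,\psi).
$$
Our main result is the following.

\begin{theorem}\label{thmB}
For $1\le p<\infty$ there is a complete separable distance $D_p$ on $\X^p$ which restricts to $d_p$ on every $\E^p(X,\theta,\psi)$, with $D_p(u,o)=V_\psi+d_p(u,\psi)$.

For any subset $\mathcal A\subset\M^+$, the completion of $\bigsqcup_{\mathcal A}\E^p(X,\theta,\psi)$ is the union of the spaces $\E^p(X,\theta,\psi)$ over the closure of $\mathcal A$ for (\ref{eq:conv}), together with $o$ if $\inf_{\mathcal A}V_\psi=0$.
\end{theorem}

The topology of $D_p$ has an intrinsic description. For $u\in\E^p(X,\theta,\psi)$ let
$$e_p(u):=d_p\big(u,\psi+\sup_Xu\big),$$
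so that $e_1(u)=V_\psi\sup_Xu-E_\psi(u)$.

\begin{theorem}\label{thmC}
Let $u_k\in\E^p(X,\theta_k,\psi_k)$ and $u\in\E^p(X,\theta,\psi)$ be points of $\X^p\setminus\{o\}$. The following are equivalent:
\begin{itemize}
\item[i)] $D_p(u_k,u)\to0$;
\item[ii)] $\theta_k\to\theta$, $u_k\to u$ in $L^1$, $V_{u_k}\to V_u$ and $e_p(u_k)\to e_p(u)$;
\item[iii)] $\theta_k\to\theta$, $u_k\to u$ in capacity and $e_p(u_k)\to e_p(u)$.
\end{itemize}
\end{theorem}

No convergence of the envelopes $\psi_k$ is assumed in ii) or iii). The condition on the masses in ii) cannot be dropped (Remark \ref{rem:ex}).

Next, let $\mathcal Y$ be the set of triples $(\theta,\psi,\mu)$, where $(\theta,\psi)\in\M^+$ and $\mu$ is a non-pluripolar positive measure of mass $V_\psi$ with
$$
E^*_\psi(\mu):=\sup_{v\in\E^1(X,\theta,\psi)}\Big(E_\psi(v)+\int_X(\psi-v)\,d\mu\Big)<\infty.
$$
We give $\mathcal Y$ the coarsest topology for which $\theta$, $\psi\in L^1$, the measure $\mu$ (with the weak topology) and $E^*_\psi(\mu)$ are continuous.

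\begin{theorem}\label{thmD}
The map sending $u\in\E^1(X,\theta,\psi)$ to $\big(\theta,\psi,MA_\theta(u)\big)$ is a homeomorphism from $\big(\{u\in\X^1\setminus\{o\}:\sup_Xu=0\},D_1\big)$ onto $\mathcal Y$.
\end{theorem}

Finally we consider the convergence of the spaces themselves. For $p=1$, $\theta=\omega$ and $\psi_k\searrow\psi$, Trusiani proved a \emph{compact pointed Gromov-Hausdorff} ($cp$-$GH$) convergence, recalled in subsection \ref{ssec:GH}. We obtain it without monotonicity, and we also replace the compact sets by balls of any larger exponent.

\begin{theorem}\label{thmE}
Let $(\theta_k,\psi_k)\to(\theta,\psi)$ in $\M^+$ and $1\le p<\infty$. Then
$$
\big(\E^p(X,\theta_k,\psi_k),\psi_k,d_p\big)\xrightarrow{cp-GH}\big(\E^p(X,\theta,\psi),\psi,d_p\big).
$$
Moreover, for $p<q<\infty$ and $R>0$, the balls $\{u\in\E^q(X,\theta_k,\psi_k):d_q(u,\psi_k)\le R\}$ converge to $\{u\in\E^q(X,\theta,\psi):d_q(u,\psi)\le R\}$ for the Hausdorff distance of $(\X^p,D_p)$. In particular, endowed with $d_p$, they converge in the Gromov-Hausdorff sense.
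\end{theorem}

We do not decide whether the balls converge in the Gromov-Hausdorff sense for $q=p$. The natural projections cannot give such a convergence (Remark \ref{rem:sharp}).

The construction in \cite{Tru19} rests on the contraction from a less singular class to a more singular one, and so it needs comparable singularities. Our substitute is Proposition \ref{prop:key}. It says that under (\ref{eq:conv}) the Monge-Amp\`ere measures of the envelopes $P_{\theta_k}[\psi_k](f)$ converge in total variation, uniformly for $f$ in a bounded subset of $C^0(X)$.

\subsection{Related Works}
Xia \cite{Xia19} defined a locally complete distance on $\E^p(X,\theta,\psi)$ and asked whether the space is geodesic. Complete geodesic distances were constructed by Di Nezza and Lu \cite{DL20} for big and nef classes, and by Gupta \cite{Gup24} for big classes when $\psi$ has minimal or analytic singularities. Theorem \ref{thmA} provides one for every $\psi$. Our definition differs from Xia's, and we do not compare the two. For $p=1$, $\theta=\omega$ and totally ordered families, Theorems \ref{thmC} and \ref{thmD} correspond to results of Trusiani \cite{Tru20} on $d_{\mathcal A}$.

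Stability in capacity of Monge-Amp\`ere equations with unordered singularities was proved in \cite{DDL21b} for the distance $d_{\mathcal S}$, and refined in \cite{DV22}. Pang, Sun, Wang and Zhou \cite{PSWZ26} recently showed that it holds under the weaker assumption that the envelopes converge in capacity, with moving classes. Corollary \ref{cor:equiv} shows that their convergence is the same as (\ref{eq:conv}). Proposition \ref{prop:key} iii) is close to their continuity theorem for envelopes, and they also use a strict barrier to control the singular tails.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the known results that we use. Theorem \ref{thmA} is proved in section \ref{sec:A}. Section \ref{sec:B} starts with uniform estimates and the continuity of envelopes, and then proves Theorems \ref{thmB}, \ref{thmC}, \ref{thmD} and \ref{thmE}.

\section{Preliminaries}\label{sec:prelim}
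For a smooth closed real $(1,1)$-form $\theta$ and $u\in PSH(X,\theta)$, let $MA_\theta(u)$ be the non-pluripolar product $\langle(\theta+dd^cu)^n\rangle$ of \cite{BEGZ10}, and let $V_u$ be its mass. This product is multilinear and local in the plurifine topology, and $V_u>0$ forces $\theta$ to be big. We write $u\preccurlyeq v$ if $u\le v+O(1)$. Differences of quasi-psh functions are taken outside their polar sets. We set
$$
\|g\|_{\Capa}:=\sup\Big\{\int_X|g|\,MA_\omega(\varphi):\varphi\in PSH(X,\omega),\,-1\le\varphi\le0\Big\},\qquad\Capa(B):=\|\one_B\|_{\Capa}.
$$
We use the following standard facts on $PSH(X,R\omega)$, $R>0$ (see \cite{GZ05,GZ17}). The functions with $\sup_Xh=0$ form an $L^1$-compact set, which is bounded for $\|\cdot\|_{\Capa}$. Decreasing convergence implies convergence in capacity, which implies $L^1$-convergence. If $h_k\to h$ in $L^1$, then $\sup_Xh_k\to\sup_Xh$ and $\limsup_kh_k=h$ outside a pluripolar set. In this case every continuous $g>h$ also satisfies $g\ge h_k$ for large $k$ (Hartogs' Lemma).

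\begin{lem}\label{lem:BT}
Let $\theta_k\to\theta$ uniformly, and let $u_k\in PSH(X,\theta_k)$ converge in capacity to $u\in PSH(X,\theta)$. Then $\xi(u_k)MA_{\theta_k}(u_k)\to\xi(u)MA_\theta(u)$ weakly for every $\xi\in C^0_c(\R)$. In particular $\liminf_kV_{u_k}\ge V_u$, and if $V_{u_k}\to V_u$ then $MA_{\theta_k}(u_k)\to MA_\theta(u)$ weakly.
\end{lem}
\begin{proof}
Take $R>0$ with $\theta_k\le R\omega$ for all $k$, and $T$ with $\operatorname{supp}\xi\subset(-T,\infty)$. By locality,
$$
\xi(u_k)MA_{\theta_k}(u_k)=\xi(u_k)\sum_{j=0}^n\binom nj(\theta_k-R\omega)^{n-j}\wedge\big(R\omega+dd^c\max(u_k,-T)\big)^j .
$$
The convergence theorem for uniformly bounded potentials \cite[Theorem 4.26]{GZ17} gives the first assertion. The others follow by letting $\xi$ increase to $1$.
\end{proof}

\subsection{Envelopes and relative full mass classes.}
Let $\theta$ be big. We write $P_\theta(g):=(\sup\{w\in PSH(X,\theta):w\le g\})^*$ and $P_\theta(u,v):=P_\theta(\min(u,v))$. We also set $P_\theta[u](f):=(\lim_{C\to\infty}P_\theta(u+C,f))^*$ and $P_\theta[u]:=P_\theta[u](0)$. A \emph{model type envelope} is a function $\psi$ with $\psi=P_\theta[\psi]$. It has $\sup_X\psi=0$, and $w\preccurlyeq\psi$ implies $w\le\psi+\sup_Xw$. We denote by $\E(X,\theta,\psi)$ the set of $u\preccurlyeq\psi$ with $V_u=V_\psi$.

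\begin{prop}\label{prop:known}
Let $u,v\in PSH(X,\theta)$, and let $\psi$ be a model type envelope with $V_\psi>0$.
\begin{itemize}
\item[i)] \emph{(\cite{WN19}, \cite[Theorems 1.3, 3.12]{DDL18})} If $u\preccurlyeq v$ then $V_u\le V_v$. If moreover $V_u=V_v>0$, then $P_\theta[u]=P_\theta[v]$, and this is a model type envelope of mass $V_u$.
\item[ii)] \emph{(Comparison principle, \cite{WN19}, \cite[Corollary 3.6]{DDL18})} If $u\preccurlyeq v$, or if $u,v\in\E(X,\theta,\psi)$, then $\int_{\{v<u\}}MA_\theta(u)\le\int_{\{v<u\}}MA_\theta(v)$.
\item[iii)] \emph{(Domination principle, \cite[Proposition 3.11]{DDL18})} If $u,v\in\E(X,\theta,\psi)$ and $v\le u$ a.e. for $MA_\theta(u)$, then $v\le u$.
\item[iv)] \emph{(\cite[Chapter 2]{DDL23})} If $g$ is quasi-continuous and $P_\theta(g)\in PSH(X,\theta)$, then $MA_\theta(P_\theta(g))$ is carried by $\{P_\theta(g)=g\}$. If $u\le v$, then $\one_{\{u=v\}}MA_\theta(u)\le\one_{\{u=v\}}MA_\theta(v)$.
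\item[v)] \emph{(\cite{DNT21})} If $f$ is smooth and $u\le f$, then $\one_{\{u=f\}}MA_\theta(u)=\one_{\{u=f\}}(\theta+dd^cf)^n$.
\end{itemize}
\end{prop}

For $a=(\theta,\psi)$ as above we write $V_a:=V_\psi$, $\psi_a:=\psi$ and $\E^p(a):=\E^p(X,\theta,\psi)$. For an integer $m\ge0$, let $K_m$ be the set of upper semicontinuous functions $f$ with $|f|\le m$, and let $K:=\bigcup_mK_m$. For $f\in K$ and any $C\ge\sup_Xf$,
$$
P_af:=P_\theta[\psi](f)=P_\theta(\psi+C,f)
$$
is the largest $\theta$-psh function $w\preccurlyeq\psi$ with $w\le f$. Hence $P_a0=\psi$ and $|P_af-P_ag|\le\sup_X|f-g|$. Also $P_af_j\searrow P_af$ if $f_j\searrow f\in K$, and $P_af_j\searrow u$ if $f_j$ decreases to a $\theta$-psh function $u\preccurlyeq\psi$.

If $f$ is continuous, Proposition \ref{prop:known} iv) with $C>\sup_Xf$ shows that $MA_\theta(P_af)$ is carried by $\{P_af=f\}$. If $f$ is smooth, v) then gives
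\begin{equation}\label{eq:contact}
MA_\theta(P_af)=\one_{\{P_af=f\}}(\theta+dd^cf)^n,\qquad\text{in particular }\ MA_\theta(\psi)=\one_{\{\psi=0\}}\theta^n .
\end{equation}

\subsection{The relative energy.}
A potential $u$ has \emph{$\psi$-relative minimal singularities} if $u-\psi$ is bounded. For such $u$,
$$
E_\psi(u):=\frac1{n+1}\sum_{j=0}^n\int_X(u-\psi)\,\big\langle(\theta+dd^cu)^j\wedge(\theta+dd^c\psi)^{n-j}\big\rangle .
$$
For general $u\preccurlyeq\psi$ one sets $E_\psi(u):=\lim_jE_\psi(\max(u,\psi-j))$. The next properties can be found in \cite[\S2.2 and Theorem A]{Tru19} and \cite[\S3.1]{Tru20}. For big classes see \cite[Chapter 5]{DDL23} and \cite[\S4.3]{Xia26}.

\begin{prop}\label{prop:energy}
\begin{itemize}
\item[i)] $E_\psi$ is non-decreasing, concave and continuous along decreasing sequences, and $E_\psi(u+s)=E_\psi(u)+sV_\psi$. One has $\E^1(a)=\{u\preccurlyeq\psi:E_\psi(u)>-\infty\}$.
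\item[ii)] For $u,v\in\E^1(a)$, the quantity $J(u,v):=E_\psi(u)-E_\psi(v)+\int_X(v-u)MA_\theta(u)$ satisfies $0\le J(v,u)\le nJ(u,v)$. If $u\le v$, then
\begin{equation}\label{eq:energy}
E_\psi(v)-E_\psi(u)\le\int_X(v-u)MA_\theta(u)\le(n+1)\big(E_\psi(v)-E_\psi(u)\big).
\end{equation}
\item[iii)] $\E^1(a)$ is stable under $P_\theta(\cdot,\cdot)$, and $d_1$ is a complete distance on it.
\end{itemize}
\end{prop}

\section{The $L^p$ geometry of $\E^p(X,\theta,\psi)$: proof of Theorem \ref{thmA}.}\label{sec:A}
In this section $a=(\theta,\psi)$ is fixed, and we write $E,V,MA,P$ for $E_\psi,V_\psi,MA_\theta,P_\theta$.

\subsection{The distance $d_p$.}
We have $2\delta(u,v)=d_1(u,v)+E(u)-E(v)$, so $\delta$ satisfies the triangle inequality on $\E^1(a)$. It vanishes when $u\le v$, and $0\le\delta\le d_1$. Hence $\delta$ is non-decreasing in its first variable, non-increasing in its second, and $1$-Lipschitz for $d_1$ in each. It is unchanged when the same constant is added to both variables.

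Fix $u,v\in\E^1(a)$. The function $s\mapsto\delta(u,v+s)$ is convex, because $s\mapsto P(u,v+s)$ is concave and $E$ is concave and non-decreasing. It tends to $0$ as $s\to+\infty$. This is clear for potentials with $\psi$-relative minimal singularities, and these are $d_1$-dense. Moreover
$$
\delta(u,v+s)-\delta(v,u-s)=E(u)-E(v)-sV,
$$
and $\delta(v,u-s)\to0$ as $s\to-\infty$. So the second derivative $\mu_{u,v}$ of $s\mapsto\delta(u,v+s)$ is a positive measure of mass $V$ on $\R$, with
$$\delta(u,v+s)=\int(t-s)_+\,d\mu_{u,v}(t),\qquad\delta(v,u-s)=\int(s-t)_+\,d\mu_{u,v}(t).$$
For $s\ge0$ and $p\ge1$ we obtain
\begin{equation}\label{eq:mu}
\Delta_s(u,v):=\delta(u,v+s)+\delta(v,u+s)=\int(|t|-s)_+\,d\mu_{u,v},\qquad d_p(u,v)^p=\int|t|^p\,d\mu_{u,v}.
\end{equation}
For now $d_p$ is allowed to be infinite on $\E^1(a)$. Since $\Delta_s(u,v)=0$ for $s\ge\sup_X|u-v|$, we get
\begin{equation}\label{eq:holder}
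V^{\frac1p-1}d_1(u,v)\le d_p(u,v)\le V^{\frac1p}\sup_X|u-v|.
\end{equation}

The first part of the next proof is the majorization argument used for Ky Fan's matrix norms. The second inequality was proved for $\E^p(X,\omega)$ in \cite{DLR20}, by quantization.

\begin{prop}\label{prop:triangle}
Let $u,v,w\in\E^1(a)$. Then $d_p(u,w)\le d_p(u,v)+d_p(v,w)$. If $u\le v\le w$, then also
\begin{equation}\label{eq:lidskii}
d_p(u,v)^p+d_p(v,w)^p\le d_p(u,w)^p .
\end{equation}
\end{prop}
\begin{proof}
We may assume $p>1$. Let $\lambda_{u,v}:(0,V)\to[0,\infty)$ be the decreasing rearrangement of $|t|$ with respect to $\mu_{u,v}$. By (\ref{eq:mu}), $d_p(u,v)=\|\lambda_{u,v}\|_{L^p}$ and
$$
\int_0^x\lambda_{u,v}=\min_{s\ge0}\big(xs+\Delta_s(u,v)\big),\qquad\Delta_s(u,v)=\sup_{0<x<V}\int_0^x(\lambda_{u,v}-s).
$$
The triangle inequality for $\delta$ gives $\Delta_{s+s'}(u,w)\le\Delta_s(u,v)+\Delta_{s'}(v,w)$. By the first formula, $\int_0^x\lambda_{u,w}\le\int_0^x(\lambda_{u,v}+\lambda_{v,w})$ for all $x$. By the second,
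$$\Delta_s(u,w)\le\int_0^V(\lambda_{u,v}+\lambda_{v,w}-s)_+ .$$
Integrating against $p(p-1)s^{p-2}ds$ gives $d_p(u,w)\le\|\lambda_{u,v}+\lambda_{v,w}\|_{L^p}$, and Minkowski's inequality applies.

Now let $u\le v\le w$, $s\ge0$ and $z:=P(w,v+s)$. Then $z\ge v$ and $P(z,u+s)=P(w,u+s)$, so
$$
\delta(w,u+s)=\delta(w,v+s)+\delta(z,u+s)\ge\delta(w,v+s)+\delta(v,u+s).
$$
Integrating in $s$ gives (\ref{eq:lidskii}).
\end{proof}

\begin{lem}\label{lem:compare}
If $u\le v$ belong to $\E^1(a)$, then
$$
d_p(u,v)^p\le\int_X(v-u)^pMA(u)\le4^{p}2^{n}(n+1)\,d_p(u,v)^p .
$$
In particular $\E^p(a)=\{u\in\E^1(a):d_p(u,\psi)<\infty\}$.
\end{lem}
\begin{proof}
Let $s\ge0$ and $w:=P(v,u+s)$, so that $\Delta_s(u,v)=E(v)-E(w)$. By (\ref{eq:energy}) and Proposition \ref{prop:known} iv),
$$
\Delta_s(u,v)\le\int_X(v-w)MA(w)\le\int_X(v-u-s)_+MA(u).
$$
For $t\ge2s$ put $z:=(u+v-t)/2$. Outside a pluripolar set,
$$\{u<v-2t\}\subset\{w<z\}\subset\{w<v-t/2\}.$$
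As $MA(u)\le2^nMA(z)$, the comparison principle gives
$$MA(u)(\{v-u>2t\})\le2^nMA(w)(\{v-w>t/2\}).$$
Integrating over $t\ge2s$ and using (\ref{eq:energy}),
$$
\int_X(v-u-4s)_+MA(u)\le2^{n+2}\int_X(v-w)MA(w)\le2^{n+2}(n+1)\Delta_s(u,v).
$$
Take $s=0$ if $p=1$, and integrate against $p(p-1)s^{p-2}ds$ if $p>1$. For the last assertion take $v=\psi+\sup_Xu$.
\end{proof}

\begin{prop}\label{prop:complete}
$(\E^p(a),d_p)$ is a complete metric space. If $u_j\searrow u$ in $\E^p(a)$, then $d_p(u_j,u)\to0$. In particular $\{P_af:f\in C^\infty(X)\}$ is dense.
\end{prop}
\begin{proof}
By (\ref{eq:holder}), Proposition \ref{prop:triangle} and Lemma \ref{lem:compare}, $d_p$ is a distance. Each $\Delta_s$ is $d_1$-continuous, so by Fatou's Lemma $d_p$ is lower semicontinuous for $d_1$. A $d_p$-Cauchy sequence $u_k$ has a $d_1$-limit $u$, and $d_p(u_k,u)\le\liminf_ld_p(u_k,u_l)$. This proves completeness.

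If $u_j\searrow u$, then $\Delta_s(u_j,u)=\delta(u_j,u+s)$ decreases to $0$, and dominated convergence applies in (\ref{eq:dp}). For the density, take smooth functions $f_j\searrow u$.
\end{proof}

\subsection{Geodesics.}
Let $u_0,u_1$ have $\psi$-relative minimal singularities, with $|u_0-u_1|\le C$. The \emph{weak geodesic} $(u_t)$ is the upper envelope of the paths $(v_t)_{0<t<1}$ such that $(x,\zeta)\mapsto v_{\operatorname{Re}\zeta}(x)$ is psh for the pull-back of $\theta$, and $\limsup_{t\to i}v_t\le u_i$ for $i=0,1$. It is itself such a path, it is convex in $t$, and
$$\max\big(u_0-Ct,\,u_1-C(1-t)\big)\le u_t\le(1-t)u_0+tu_1.$$
We need Darvas' identity \cite[Lemma 3.16]{Dar19}:
\begin{equation}\label{eq:legendre}
P(u_0,u_t+ts)=\inf_{0\le r\le t}(u_r+rs),\qquad 0<t\le1,\ s\in\R .
\end{equation}
Its proof applies here. The right side is $\theta$-psh by Kiselman's minimum principle, so it is at most the left side $w$. Conversely, the path equal to $\max(u_r,w-rs)$ for $r\le t$ and to $u_r$ for $r\ge t$ is a candidate for the envelope, so $w-rs\le u_r$ for $r\le t$.

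The next lemma identifies $\mu_{u_0,u_1}$ with the measure which Berndtsson \cite{Ber09} attaches to a geodesic.

\begin{lem}\label{lem:speed}
Let $u_0=P_af$ with $f$ smooth, and let $0<t\le1$. Then $\mu_{u_0,u_t}$ is the push-forward of $MA(u_0)$ by $-t\dot u_0$. Hence $d_p(u_0,u_t)^p=t^p\int_X|\dot u_0|^pMA(u_0)$.
\end{lem}
\begin{proof}
Put $w_s:=P(u_0,u_t+s)$. On $\{w_s<u_0\}$ we have $w_s=u_t+s$ a.e. for $MA(w_s)$. Since $J\geq0$, for every $h\in\R$
$$
E(w_{s+h})-E(w_s)\le\int_X(w_{s+h}-w_s)MA(w_s)\le h\,MA(w_s)(\{w_s<u_0\}).
$$
So, wherever the concave function $s\mapsto E(w_s)$ is differentiable,
$$\mu_{u_0,u_t}\big((-\infty,s]\big)=V-\frac{d}{ds}E(w_s)=MA(w_s)(\{w_s=u_0\}).$$
On $\{w_s=u_0\}$ we have $MA(w_s)\le MA(u_0)$. Hence both measures, restricted to this set, are carried by $\{w_s=u_0=f\}$. There they coincide, by Proposition \ref{prop:known} v). Finally, (\ref{eq:legendre}) and convexity in $r$ give $\{w_s=u_0\}=\{-t\dot u_0\le s\}$ outside $\{\psi=-\infty\}$.
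\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
A complete metric space with midpoints is geodesic. So by Proposition \ref{prop:complete} it suffices to find a midpoint for $u,v\in\E^p(a)$. Take smooth $f_j\searrow u$ and $g_j\searrow v$. Let $m_j$ be the value at $t=1/2$ of the weak geodesic from $P_af_j$ to $P_ag_j$. Lemma \ref{lem:speed}, applied from both ends, gives
$$d_p(P_af_j,m_j)=d_p(m_j,P_ag_j)=\tfrac12d_p(P_af_j,P_ag_j).$$
The $m_j$ decrease and stay above $P(u,v)$, so they converge for $d_1$ to some $m\in\E^1(a)$. By lower semicontinuity, $d_p(u,m)$ and $d_p(m,v)$ are at most $\frac12d_p(u,v)$. Thus $m$ is a midpoint.

For $a=(\omega,0)$, Lemma \ref{lem:speed} is Darvas' formula for the distance between K\"ahler potentials \cite{Dar15}. Both distances are continuous along decreasing sequences, so they agree on $\E^p(X,\omega)$.
\end{proof}

\section{The metric space $(\X^p,D_p)$ and its applications.}\label{sec:B}
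\subsection{Uniform estimates.}
The first lemma is an energy version of \cite[Lemma 4.3]{DDL21b}, and it uses the same envelope.

\begin{lem}\label{lem:extra}
Let $u\le v$ have $\psi$-relative minimal singularities, and let $\beta\ge1$. Then there is $w\in\E^1(a)$ with
$$
w\le u,\qquad\Big(1-\frac1\beta\Big)v+\frac1\beta w\le u,\qquad d_1(w,v)\le(n+1)\beta^{n+1}d_1(u,v).
$$
\end{lem}
\begin{proof}
Let $g:=v+\beta(u-v)$, extended by $-\infty$ on $\{\psi=-\infty\}$, and let $w:=P_\theta(g)$. Then $w-\psi$ is bounded and $w\le g\le u$ almost everywhere. Hence $w$ and $z:=(1-\frac1\beta)v+\frac1\beta w$ are at most $u$ everywhere. The measure $MA_\theta(w)$ is carried by $\{w=g\}$, where $z=u$. By Proposition \ref{prop:known} iv),
$$MA_\theta(w)\le\beta^n\one_{\{z=u\}}MA_\theta(z)\le\beta^nMA_\theta(u).$$
By (\ref{eq:energy}),
\[
d_1(w,v)\le\int_X(v-w)MA_\theta(w)\le\beta^{n+1}\int_X(v-u)MA_\theta(u)\le(n+1)\beta^{n+1}d_1(u,v).\qedhere
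\]
\end{proof}

\begin{lem}\label{lem:unif}
For every $R\ge1$ there is $C=C(X,\omega,R)$ with the following property. Let $a=(\theta,\psi)$ satisfy $-R\omega\le\theta\le R\omega$ and $V_\psi\ge1/R$. Let $u,v,\varphi\in\E^1(a)$ be at $d_1$-distance at most $R$ from $\psi$. Then:
\begin{itemize}
\item[i)] $|\sup_Xu|\le C$;
\item[ii)] $\|u-v\|_{\Capa}+\int_X|u-v|\,MA_\theta(\varphi)\le C\,d_1(u,v)^{\frac1{n+1}}$;
\item[iii)] $MA_\theta(\varphi)(B)\le C\,\Capa(B)^{\frac1{n(n+1)}}$ for every Borel set $B$.
\end{itemize}
\end{lem}
\begin{proof}
The value of $C$ may change from line to line. Using the approximants $\max(\cdot,\psi-j)$ and Fatou's Lemma, we may assume that $u,v$ have $\psi$-relative minimal singularities.

i) From $u\le\psi+\sup_Xu$ we get $V_\psi\sup_Xu\ge E_\psi(u)\ge-R$. Lemma \ref{lem:extra}, applied to $P_\theta(u,\psi)\le u$ with $\beta=2$, gives $w$ with $u+w\le0$ and $d_1(w,\psi)\le C$. By the bound just proved, $\sup_Xw\ge-C$. Integrating $u+w\le0$ against $\omega^n$ gives $\sup_Xu+\sup_Xw\le C$, and i) follows.

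ii) By passing through $P_\theta(u,v)$, which is within $3R$ of $\psi$, we may assume $u\le v$ and $u\neq v$. Apply Lemma \ref{lem:extra} with $\beta:=\max\big(1,d_1(u,v)^{-1/(n+1)}\big)$. Then $d_1(w,\psi)\le C$. Setting $\tilde w:=w-\sup_Xw$, we get from i)
$$
0\le v-u\le\frac{v-w}\beta\le\frac{C+\psi-\tilde w}\beta .
$$
Now $\|\psi-\tilde w\|_{\Capa}\le C$. Also, with $z:=\frac12(\tilde w+\varphi-\sup_X\varphi)\le\psi$,
$$
\int_X(\psi-\tilde w)MA_\theta(\varphi)\le2^{n+1}\int_X(\psi-z)MA_\theta(z)\le-2^{n+1}(n+1)E_\psi(z)\le C,
$$
by (\ref{eq:energy}) and the concavity of $E_\psi$. This proves ii).

iii) We may assume that $B$ is compact, non-pluripolar and of small capacity. We use the Alexander-Taylor inequality of \cite{GZ05}. It gives $h_0\in PSH(X,\omega)$ with $\sup_Xh_0=0$ and $h_0\le-N$ on $B$ outside a pluripolar set, where $N\ge\max(1,C^{-1}\Capa(B)^{-1/n})$. The function $h:=\max(h_0/N,-1)$ is $\omega/N$-psh. Let $w:=P_\theta(\psi+h)$, so that $\psi-1\le w\le\psi+h$. By Proposition \ref{prop:known} iv) and multilinearity,
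$$
MA_\theta(w)\le\one_{\{w=\psi+h\}}MA_{\theta+\omega/N}(\psi+h)=\one_{\{w=\psi+h\}}\big(MA_\theta(\psi)+\nu\big).
$$
Here $\nu$ is the sum of the terms containing $\omega/N+dd^ch$, so it has mass at most $C/N$. By (\ref{eq:energy}) and (\ref{eq:contact}),
$$d_1(w,\psi)\le\int_X|h|\,MA_\theta(\psi)+\frac CN\le\frac CN.$$
Then ii) gives $MA_\theta(\varphi)(B)\le\int_X(\psi-w)MA_\theta(\varphi)\le CN^{-1/(n+1)}$.
\end{proof}

\subsection{Continuity of the envelopes.}
For $f,g\in K$ we set
$$\F_a(f):=E_\psi(P_af),\qquad d_{p,a}(f,g):=d_p(P_af,P_ag).$$
The following is the key step of the paper.

\begin{prop}\label{prop:key}
Let $a_k=(\theta_k,\psi_k)$ and $a=(\theta,\psi)$ belong to $\M^+$. Assume that $\theta_k\to\theta$, that $\liminf_kV_{a_k}\ge V_a$, and that every $L^1$-cluster point of $\{\psi_k\}$ is at most $\psi$. Then, for every $m$:
\begin{itemize}
\item[i)] $MA_{\theta_k}(P_{a_k}f)\to MA_\theta(P_af)$ in total variation, uniformly in $f\in K_m\cap C^0(X)$;
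\item[ii)] $\F_{a_k}\to\F_a$ uniformly on $K_m$, and $d_{p,a_k}\to d_{p,a}$ uniformly on $K_m\times K_m$ for each $p\ge1$;
\item[iii)] $P_{a_k}f\to P_af$ in capacity for every $f\in K_m$.
\end{itemize}
In particular $a_k\to a$.
\end{prop}
\begin{proof}
\textbf{Step 1: barriers.} Choose $\varepsilon_k\searrow0$ such that $\theta_k':=\theta+\varepsilon_k\omega\ge\theta_l$ for all $l\ge k$. Set
$$
\chi_k:=\max\Big(\psi,\big(\sup_{l\ge k}\psi_l\big)^*\Big)\in PSH(X,\theta_k').
$$
By the hypothesis and Hartogs' Lemma, every continuous $g>\psi$ dominates $\chi_k$ for large $k$. Hence $\chi_k\searrow\psi$, and Lemma \ref{lem:BT} gives
\begin{equation}\label{eq:chi}
\limsup_{k\to\infty}MA_{\theta_k'}(\chi_k)(\{\chi_k>-S\})\le V_a\qquad\text{for every }S>0 .
\end{equation}
Since $V_a>0$, there is $\rho_0\le\psi$ such that $\theta+dd^c\rho_0$ is a K\"ahler current \cite[Proposition 3.6]{DX24}. For $\kappa>1$ close to $1$, the function $\rho:=\kappa\rho_0$ is $\theta$-psh, and $\rho\le\kappa\psi\le\psi$.

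\textbf{Step 2: proof of i).} Adding a constant to $f$ does not change the measures, so let $f$ be continuous with $-2m\le f\le0$. Put
$$
u:=\max(P_{a_k}f,P_af),\quad\nu:=MA_{\theta_k'}(u),\quad\nu_1:=MA_{\theta_k}(P_{a_k}f),\quad\nu_2:=MA_\theta(P_af).
$$
Then $\psi-2m\le u\le\min(f,\chi_k)$. The measure $\nu_1$ is carried by $\{P_{a_k}f=f\}\subset\{P_{a_k}f=u\}$, and $\theta_k\le\theta_k'$. So $\nu_1\le\nu$ by Proposition \ref{prop:known} iv). Likewise $\nu_2\le\nu$. We show that, away from the poles of $\rho$, the mass of $\nu$ is hardly larger than $V_a$.

Fix $T>0$ and $\eta\in(0,1)$. Let $\Omega:=\{\rho>-T\}$, $A:=T+2m$, and
$$z:=(1-\eta)u+\eta\rho+A.$$
This function is $\theta_k'$-psh, and $z\preccurlyeq\chi_k$. On $\Omega$ we have $u>-A$ and $\rho>-A$, so $z>0\ge\chi_k$. On $\{\chi_k<z\}$, the inequality $u\le\chi_k$ gives $\chi_k<\rho+A/\eta\le\kappa\chi_k+A/\eta$. Therefore
$$
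\Omega\subset\{\chi_k<z\}\subset\{\chi_k>-S\},\qquad S:=\frac A{\eta(\kappa-1)} .
$$
By the comparison principle and (\ref{eq:chi}),
$$
(1-\eta)^n\nu(\Omega)\le\int_{\{\chi_k<z\}}MA_{\theta_k'}(z)\le\int_{\{\chi_k>-S\}}MA_{\theta_k'}(\chi_k)\le V_a+o(1),
$$
where $o(1)$ does not depend on $f$. On $\Omega$ we have $|\nu_1-\nu_2|\le2\nu-\nu_1-\nu_2$. Hence
$$
\|\nu_1-\nu_2\|\le2\nu(\Omega)-V_{a_k}-V_a+2(\nu_1+\nu_2)(X\setminus\Omega).
$$
By Lemma \ref{lem:unif} iii), there is $C$ independent of $T$ and $\eta$ such that
$$
\limsup_{k\to\infty}\sup_f\|\nu_1-\nu_2\|\le2\big((1-\eta)^{-n}-1\big)V_a+C\,\Capa(\{\rho\le-T\})^{\frac1{n(n+1)}}.
$$
Letting $\eta\to0$ and $T\to\infty$ proves i). In particular $V_{a_k}\to V_a$.

\textbf{Step 3: proof of ii).} Let $f$ be continuous. Since $J\ge0$ and $MA_\theta(P_a(tf))$ is carried by the contact set,
$$\F_a(t'f)-\F_a(tf)\le(t'-t)\int_Xf\,MA_\theta\big(P_a(tf)\big)\qquad\text{for all }t,t'\in\R.$$
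So $t\mapsto\F_a(tf)$ is concave with this supergradient, and
$$
\F_a(f)=\int_0^1\int_Xf\,MA_\theta\big(P_a(tf)\big)\,dt .
$$
The same formula holds for $a_k$. By i), $\F_{a_k}\to\F_a$ uniformly on $K_m\cap C^0(X)$. By decreasing approximation, the convergence is uniform on $K_m$. For $f,g\in K_m$ and $s\ge0$ we have $\min(f,g+s)\in K_m$ and
$$\delta(P_af,P_ag+s)=\F_a(f)-\F_a\big(\min(f,g+s)\big).$$
This vanishes for $s\ge2m$, so the assertion on the distances follows from their definition.

\textbf{Step 4: proof of iii).} The $\theta_k'$-psh functions $\max\big(P_af,(\sup_{l\ge k}P_{a_l}f)^*\big)$ are at most $\min(f,\chi_k+m)$. So they decrease to $P_af$, and $(P_{a_k}f-P_af)_+\to0$ in capacity.

For $N\ge m$ let $g_k:=\max(P_{a_k}f,-N)\in K_N$. Then $g_k\le f$ and $P_{a_k}g_k=P_{a_k}f$. By the uniformity in ii),
$$d_1(P_ag_k,P_af)=\F_a(f)-\F_a(g_k)\to0.$$
By Lemma \ref{lem:unif} ii), $P_ag_k\to P_af$ in capacity. Since $P_ag_k\le g_k$, for $0<\varepsilon<1$ we have
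$$
\{P_{a_k}f<P_af-\varepsilon\}\subset\{P_ag_k<P_af-\varepsilon\}\cup\{P_af\le1-N\}.
$$
Letting $k\to\infty$ and then $N\to\infty$ proves iii). Taking $f=0$ gives $a_k\to a$.
\end{proof}

It follows that (\ref{eq:conv}) is exactly the convergence for which the distances converge.

\begin{cor}\label{cor:equiv}
Let $a_k,a\in\M^+$ with $\theta_k\to\theta$, and let $p\geq1$. The following are equivalent:
\begin{itemize}
\item[i)] $a_k\to a$;
\item[ii)] $\psi_k\to\psi$ in capacity;
\item[iii)] $d_{p,a_k}(f,g)\to d_{p,a}(f,g)$ for all $f,g\in C^0(X)$.
\end{itemize}
\end{cor}
\begin{proof}
It suffices to check that each condition implies the hypotheses of Proposition \ref{prop:key}. This is clear for i), and for ii) it follows from Lemma \ref{lem:BT}. Assume iii). The choice $f=0$, $g=1$ gives $V_{a_k}\to V_a$. If $g$ is continuous and $\psi\le g\le0$, then $d_p(P_{a_k}g,\psi_k)\to d_p(\psi,\psi)=0$. By Lemma \ref{lem:unif} ii), $\psi_k-P_{a_k}g\to0$ in $L^1$. So every cluster point of $\{\psi_k\}$ is at most $g$, and we let $g\searrow\psi$.
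\end{proof}

\subsection{The distance $D_p$: proof of Theorem \ref{thmB}.}
We start with a complete distance on $\widehat\M:=\M^+\sqcup\{o\}$, where $V_o:=0$. For $a=(\theta,\psi)$ and $b=(\theta',\psi')$ in $\M^+$ set
$$
\sigma(a,b):=\|\theta-\theta'\|+|V_a-V_b|+\|e^\psi-e^{\psi'}\|_{\Capa},\qquad\tau(a,b):=\min\big(\sigma(a,b),V_a+V_b\big).
$$
For $a\in\widehat\M$ set $\tau(a,o)=\tau(o,a):=V_a$. Since $|V_a-V_b|\le\tau(a,b)$, the function $\tau$ is a distance.

\begin{lem}\label{lem:base}
$(\widehat\M,\tau)$ is complete and separable, and on $\M^+$ it induces the convergence (\ref{eq:conv}).
\end{lem}
\begin{proof}
Convergence of $e^{\psi_k}$ to $e^\psi$ for $\|\cdot\|_{\Capa}$ means that $\psi_k\to\psi$ in capacity. So the last assertion follows from Corollary \ref{cor:equiv}. It embeds $\M^+$ in $\Theta\times L^1\times\R$, which gives separability.

Let $\{a_k\}$ be a Cauchy sequence and $V:=\lim_kV_{a_k}$. If $V=0$, then $a_k\to o$. Otherwise the sequence is eventually Cauchy for $\sigma$. After extracting a subsequence we have $\theta_k\to\theta$, $\psi_k\to\phi\in PSH(X,\theta)$ in $L^1$, and $\|e^{\psi_{k+1}}-e^{\psi_k}\|_{\Capa}\le2^{-k}$.

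For each measure in the definition of $\|\cdot\|_{\Capa}$, the sequence $e^{\psi_k}$ then converges almost everywhere. Its limit is $e^\phi$, because $\limsup_k\psi_k=\phi$ outside a pluripolar set. Hence $\|e^{\psi_k}-e^\phi\|_{\Capa}\le2^{1-k}$, and $\psi_k\to\phi$ in capacity. By Lemma \ref{lem:BT} and (\ref{eq:contact}),
$$\int_X\xi(\phi)MA_\theta(\phi)=\xi(0)V\qquad\text{for all }\xi\in C_c^0(\R).$$
Thus $MA_\theta(\phi)$ has mass $V>0$ and is carried by $\{\phi=0\}$. So $\theta$ is big, and the domination principle gives $P_\theta[\phi]=\phi$. Therefore $a_k\to(\theta,\phi)\in\M^+$.
\end{proof}

Fix $p$, and put $\E^p(o):=\{o\}$, $P_of:=o$ and $d_{p,o}:=0$. Define
$$
\epsilon_m(a,b):=\sup_{f,g\in K_m}|d_{p,a}(f,g)-d_{p,b}(f,g)|,\qquad\tau_m:=\tau+\epsilon_1+\dots+\epsilon_m,\qquad\tau_0:=\tau.
$$
A distortion term like $\epsilon_m$, taken over sets of bounded entropy, appears in Trusiani's $d_{\mathcal A}$. By Proposition \ref{prop:key} when $a\ne o$, and by (\ref{eq:holder}) when $a=o$,
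\begin{equation}\label{eq:taum}
\tau(a_k,a)\to0\ \Longrightarrow\ \tau_m(a_k,a)\to0\quad\text{for every }m.
\end{equation}

\begin{defn}
A function $F:\X^p\to\R$ is \emph{admissible} if it is $1$-Lipschitz on every $(\E^p(a),d_p)$ and if
$$|F(P_af)-F(P_bf)|\le\tau_m(a,b)\qquad\text{for all }m\ge0,\ f\in K_m,\ a,b\in\widehat\M.$$
We set $D_p(u,v):=\sup\{|F(u)-F(v)|:F\text{ admissible}\}$.
\end{defn}

For $u\in\E^p(a)$, $v\in\E^p(b)$ and $f\in K_m$, the definition gives
\begin{equation}\label{eq:upper}
D_p(u,v)\le d_p(u,P_af)+\tau_m(a,b)+d_p(P_bf,v).
\end{equation}
So $D_p$ is a finite pseudo-distance. The next lemma, which iterates McShane's extension formulas, shows that it does not shorten distances inside a piece.

\begin{lem}\label{lem:extend}
Let $c\in\widehat\M$. Every $1$-Lipschitz function $h$ on $\E^p(c)$ extends to an admissible function.
\end{lem}
\begin{proof}
By induction on $m$ we construct functions $F_a:K_m\to\R$, for $a\in\widehat\M$, such that
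\begin{itemize}
\item[(1)] $F_a$ is $1$-Lipschitz for $d_{p,a}$;
\item[(2)] $F_c=h\circ P_c$;
\item[(3)] $|F_a-F_b|\le\tau_m(a,b)$ on $K_m$.
\end{itemize}
On $K_0=\{0\}$ let $F_a(0):=h(P_c0)$. Suppose the $F_a$ are defined on $K_{m-1}$. For $f\in K_m$ set
\begin{gather*}
L_a(f):=\sup_{g\in K_{m-1}}\big(F_a(g)-d_{p,a}(f,g)\big),\qquad U_a(f):=\inf_{g\in K_{m-1}}\big(F_a(g)+d_{p,a}(f,g)\big),\\
H_a(f):=\inf_{g\in K_m}\big(h(P_cg)+d_{p,a}(f,g)\big).
\end{gather*}
These functions are finite and $1$-Lipschitz for $d_{p,a}$, and $L_a=U_a=F_a$ on $K_{m-1}$. So
$$F_a:=\max\big(L_a,\min(H_a,U_a)\big)$$
extends the previous function and satisfies (1). We have $L_c\le h\circ P_c=H_c\le U_c$, which gives (2). When $a$ is replaced by $b$, each of the three functions changes by at most $\tau_{m-1}(a,b)+\epsilon_m(a,b)=\tau_m(a,b)$, which gives (3).

By (1) and the density in Proposition \ref{prop:complete}, the formula $F(P_af):=F_a(f)$ defines a $1$-Lipschitz function on each $\E^p(a)$. It extends $h$ by (2), and it is admissible by (3).
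\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\textbf{Step 1: $D_p$ is a distance extending $d_p$.} Clearly $D_p\le d_p$ on each $\E^p(c)$. Lemma \ref{lem:extend} with $h=d_p(\cdot,v)$ gives equality. For fixed $b$, the function equal to $\tau(a,b)$ on $\E^p(a)$ is admissible. Hence
\begin{equation}\label{eq:lower}
D_p(u,v)\ge\tau(a,b)\qquad\text{for }u\in\E^p(a),\ v\in\E^p(b),
\end{equation}
and $D_p$ is a distance. The function equal to $V_a+d_p(\cdot,P_a0)$ on $\E^p(a)$ is admissible too. Together with (\ref{eq:upper}) for $m=0$, this gives the formula for $D_p(u,o)$.

By (\ref{eq:taum}) and (\ref{eq:upper}), the map $a\mapsto P_af$ is continuous for every $f\in K$. Since $\widehat\M$ and $C^0(X)$ are separable, so is $\X^p$. The same continuity and (\ref{eq:lower}) show that the closure of $\bigsqcup_{a\in\mathcal A}\E^p(a)$ is the union of the $\E^p(a)$ over the $\tau$-closure of $\mathcal A$. It remains to prove completeness.

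\textbf{Step 2: completeness.} For $u\in\E^p(a)$ let $r_m(u):=\inf_{g\in K_m}d_p(u,P_ag)$. This function is admissible. Indeed, let $f\in K_j$. If $j\le m$ then $r_m(P_af)=0$, and if $j>m$ then $|r_m(P_af)-r_m(P_bf)|\le\epsilon_j(a,b)$.

Let $u_k\in\E^p(a_k)$ be a Cauchy sequence. By (\ref{eq:lower}) and Lemma \ref{lem:base}, $a_k$ converges to some $a\in\widehat\M$. Given $\varepsilon>0$, choose $l$ with $D_p(u_k,u_l)<\varepsilon$ for $k\ge l$, and then $m$ with $r_m(u_l)<\varepsilon$. Then $r_m(u_k)<2\varepsilon$ for $k\ge l$, and (\ref{eq:upper}) gives
$$
\operatorname{dist}\big(u_k,\E^p(a)\big)\le2\varepsilon+\tau_m(a_k,a).
$$
By (\ref{eq:taum}), there are $v_k\in\E^p(a)$ with $D_p(u_k,v_k)\to0$. The sequence $\{v_k\}$ is Cauchy in $\E^p(a)$, so it converges. Hence $\{u_k\}$ converges.
\end{proof}

\subsection{The strong topology: proof of Theorems \ref{thmC} and \ref{thmD}.}
We write $a_k=(\theta_k,\psi_k)$ and $a=(\theta,\psi)$. If $u_k\in\E^p(a_k)$ converges to $u\in\E^p(a)$ for $D_p$, then Step 1 above shows that
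\begin{equation}\label{eq:crit}
a_k\to a\qquad\text{and}\qquad d_p(u_k,P_{a_k}f)\to d_p(u,P_af)\quad\text{for all }f\in K.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume i). By (\ref{eq:crit}) the forms and the masses converge, and $d_p(u_k,\psi_k)$ is bounded. By Lemma \ref{lem:unif} ii) and (\ref{eq:holder}), there is $C$ such that
$$
\limsup_{k\to\infty}\|u_k-P_{a_k}f\|_{\Capa}+\|u-P_af\|_{\Capa}\le C\,d_p(u,P_af)^{\frac1{n+1}}
$$
whenever $d_p(u,P_af)\le1$. The right side can be made arbitrarily small, and $P_{a_k}f\to P_af$ in capacity. Thus $u_k\to u$ in capacity, hence in $L^1$, and $\sup_Xu_k\to\sup_Xu$. Taking the constant $f=\sup_Xu$ in (\ref{eq:crit}) gives $e_p(u_k)\to e_p(u)$. This proves ii) and iii).

Conversely, assume ii) or iii). In both cases $u_k\to u$ in $L^1$ and $\liminf_kV_{a_k}\ge V_a$ (Lemma \ref{lem:BT}). Put $\tilde u_k:=u_k-\sup_Xu_k\le\psi_k$ and $\tilde u:=u-\sup_Xu$. Then $\tilde u_k\to\tilde u$ in $L^1$, and $d_1(\tilde u_k,\psi_k)$ is bounded.

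We first show that $a_k\to a$. Let $\phi$ be the $L^1$-limit of a subsequence of $\{\psi_k\}$, so that $\tilde u\le\phi\le0$. Choose $j_k$ so large that $u_k':=\max(\tilde u_k,\psi_k-j_k)$ still converges to $\tilde u$ in $L^1$. For fixed $\beta>1$, Lemma \ref{lem:extra} gives $w_k$ with
$$\Big(1-\frac1\beta\Big)\psi_k+\frac1\beta w_k\le u_k'$$
and with $d_1(w_k,\psi_k)$ bounded. By Lemma \ref{lem:unif} i), a further subsequence of $\{w_k\}$ converges to some $w\in PSH(X,\theta)$, and $(1-\frac1\beta)\phi+\frac1\beta w\le\tilde u$. Monotonicity of the mass gives $(1-\frac1\beta)^nV_\phi\le V_u$. Letting $\beta\to\infty$ we get $V_\phi=V_u$. Hence $\phi\le P_\theta[\phi]=P_\theta[u]=\psi$, and Proposition \ref{prop:key} shows that $a_k\to a$.

Now take continuous functions $g_j>\tilde u$ decreasing to $\tilde u$, and let $f_j:=\min(g_j,0)$. For fixed $j$ and large $k$, Hartogs' Lemma gives $\tilde u_k\le P_{a_k}f_j\le\psi_k$. By (\ref{eq:lidskii}), Proposition \ref{prop:key} ii) and the convergence of $e_p$,
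$$
\limsup_{k\to\infty}d_p(\tilde u_k,P_{a_k}f_j)^p\le d_p(\tilde u,\psi)^p-d_p(P_af_j,\psi)^p .
$$
As $j\to\infty$ we have $d_p(P_af_j,\tilde u)\to0$, so the right side tends to $0$. Since $\sup_Xu_k\to\sup_Xu$, inequality (\ref{eq:upper}) with $f=f_j+\sup_Xu$ gives i).
\end{proof}

\begin{rem}\label{rem:ex}
(a) The masses are needed in Theorem \ref{thmC} ii). Let $X$ be an elliptic curve with a flat form $\omega$, and let $\psi$ be a model type envelope with $0<V_\psi<\int_X\omega$. The functions $\psi_k(z):=k^{-2}\psi(kz)$ are $\omega$-psh. The measure $MA_\omega(\psi_k)$ has mass $V_\psi$ and is carried by $\{\psi_k=0\}$, so $\psi_k$ is a model type envelope by the domination principle. We have $\psi_k\to0$ in $L^1$ and $e_p(\psi_k)=0=e_p(0)$, but the masses do not converge to that of $0$.

(b) Poles are allowed to move. On $\mathbb P^n$ with the Fubini-Study form, let $\psi$ be a model type envelope of positive mass with one isolated logarithmic pole. Let $\gamma_k\to\mathrm{Id}$ be unitary maps which do not fix the pole. Then $\psi\circ\gamma_k\to\psi$ for $D_p$, although no term is comparable with $\psi$. As observed in \cite{PSWZ26} on $\mathbb P^1$, such singularities do not converge for $d_{\mathcal S}$.
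\end{rem}

\begin{proof}[Proof of Theorem \ref{thmD}]
If $(\theta,\psi,\mu)\in\mathcal Y$, then $\psi-v\in L^1(\mu)$ for all $v\in\E^1(a)$. By \cite[Theorem 1.4]{DDL23}, this implies $\mu=MA_\theta(u)$ for some $u\in\E^1(a)$ with $\sup_Xu=0$. This solution is unique \cite[Theorem 4.7]{DDL21a}. Conversely, $J\ge0$ gives $E^*_\psi(MA_\theta(u))=J(u,\psi)<\infty$. So the map is bijective. Both spaces are metrizable, so we work with normalized $u_k\in\E^1(a_k)$ and $u\in\E^1(a)$. Write $\mu_k,\mu$ for their Monge-Amp\`ere measures.

For smooth $f$ put $v_k:=P_{a_k}f$ and $v:=P_af$. Suppose that $a_k\to a$, that $d_1(u_k,\psi_k)$ is bounded and that $\mu_k\to\mu$ weakly. Then
\begin{equation}\label{eq:pair}
\int_X(v_k-\psi_k)\,d\mu_k\to\int_X(v-\psi)\,d\mu .
\end{equation}
Indeed, the functions $v_k-\psi_k$ are uniformly bounded and converge in capacity to $v-\psi$. The limit agrees, outside a set of arbitrarily small capacity, with a continuous function having the same bound. By Lemma \ref{lem:unif} iii), sets of small capacity have uniformly small measure for $\mu_k$ and $\mu$.

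\textbf{Step 1: continuity.} Assume $D_1(u_k,u)\to0$. Then $a_k\to a$. By Theorem \ref{thmC} and Lemma \ref{lem:BT}, $E_{\psi_k}(u_k)\to E_\psi(u)$ and $\mu_k\to\mu$ weakly. By Lemma \ref{lem:unif} ii) and (\ref{eq:crit}), we can choose $f$ so that $\limsup_k\int_X|u_k-v_k|\,d\mu_k$ and $\int_X|u-v|\,d\mu$ are arbitrarily small. So (\ref{eq:pair}) gives $J(u_k,\psi_k)\to J(u,\psi)$.

\textbf{Step 2: continuity of the inverse.} Assume that the images converge in $\mathcal Y$. The masses of the $\mu_k$ converge, so $a_k\to a$. Moreover
$$
d_1(u_k,\psi_k)=J(\psi_k,u_k)+\int_X(\psi_k-u_k)MA_{\theta_k}(\psi_k)\le nJ(u_k,\psi_k)+C
$$
by (\ref{eq:contact}), so these distances are bounded. Any subsequence has a further subsequence along which $u_k\to u'$ in $L^1$ and $E_{\psi_k}(u_k)\to\ell\in\R$. Here $u'\le\psi$ and $\sup_Xu'=0$. For continuous $g>u'$, Hartogs' Lemma and Proposition \ref{prop:key} ii) give $\ell\le\F_a(g)$. Letting $g\searrow u'$ we get $\ell\le E_\psi(u')$, so $u'\in\E^1(a)$.

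By (\ref{eq:pair}),
$$J(u_k,v_k)=J(u_k,\psi_k)-\F_{a_k}(f)+\int_X(v_k-\psi_k)\,d\mu_k\to J(u,v).$$
The measures $MA_{\theta_k}(v_k)$ converge in total variation, and they have uniformly bounded densities by (\ref{eq:contact}). Hence $J(v_k,u_k)\to J(v,u')+E_\psi(u')-\ell$. Since $J(v_k,u_k)\le nJ(u_k,v_k)$ and $J(v,u')\geq0$, we obtain
$$
0\le E_\psi(u')-\ell\le nJ(u,v).
$$
As $f\searrow u$ we have $J(u,v)\to0$, so $\ell=E_\psi(u')$. By Theorem \ref{thmC}, $D_1(u_k,u')\to0$ along the subsequence. Step 1 then gives $MA_\theta(u')=\mu$, so $u'=u$.
\end{proof}

\subsection{Gromov-Hausdorff convergence: proof of Theorem \ref{thmE}.}\label{ssec:GH}
We recall the definition from \cite{Tru19}. Pointed spaces $Z_k$ converge to $Z$ in the $cp$-$GH$ sense if there are increasing sequences of compact sets $\{Z_{k,j}\}_j$ in $Z_k$ and $\{Z_{\infty,j}\}_j$ in $Z$ with the following properties. They contain the base points, their unions are dense, and for each $j$ we have $Z_{k,j}\to Z_{\infty,j}$ for the pointed Gromov-Hausdorff distance.

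\begin{proof}[Proof of Theorem \ref{thmE}]
Let $\Lambda_j\subset K_j$ be the set of $j$-Lipschitz functions with $|f|\le j$. It is compact in $C^0(X)$. The sets $P_b\Lambda_j\subset\E^p(b)$ are compact and increasing, they contain $\psi_b$, and their union is dense. For $f\in\Lambda_j$ we have $D_p(P_{a_k}f,P_af)\le\tau_j(a_k,a)\to0$. This proves the $cp$-$GH$ convergence.

Now let $B(b):=\{u\in\E^q(b):d_q(u,\psi_b)\le R\}$, where $b$ is $a$ or one of the $a_k$. We omit the form from the notation $MA$. The constants below do not depend on $b$, on $u\in B(b)$ or on $m$. By Lemma \ref{lem:unif} i), $|\sup_Xu|\le C_0$. For an integer $m\ge C_0$ put
$$f:=\max(u,-m)\in K_m,\qquad\hat u:=P_bf.$$
Then $u\le\hat u\le\psi_b+C_0$, and $\hat u=u$ on $\{u\ge-m\}$. Also $\Capa(\{u<-m\})\le C/m$. By (\ref{eq:energy}), H\"older's inequality, Lemma \ref{lem:compare} and Lemma \ref{lem:unif} iii),
$$
d_1(u,\hat u)\le\Big(\int_X(\psi_b+C_0-u)^qMA(u)\Big)^{\frac1q}MA(u)(\{u<-m\})^{1-\frac1q}\le Cm^{-\alpha},\qquad\alpha:=\frac{1-1/q}{n(n+1)} .
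$$
Next, $\delta(\psi_b,\hat u+s)\le\delta(\psi_b,u+s)$. Moreover $\delta(\hat u,\psi_b+s)$ is at most $\delta(u,\psi_b+s)+d_1(u,\hat u)$, and it vanishes for $s\ge C_0$. Hence
$$d_q(\hat u,\psi_b)^q\le R^q+Cm^{-\alpha}.$$
Define $\gamma\in(0,1]$ by $\frac1p=\gamma+\frac{1-\gamma}q$. H\"older's inequality for $\mu_{u,\hat u}$ gives
$$d_p(u,\hat u)\le d_1(u,\hat u)^\gamma d_q(u,\hat u)^{1-\gamma}\le Cm^{-\alpha\gamma}.$$

Given $\varepsilon>0$, fix $m$ such that $d_p(u,\hat u)\le\varepsilon$ and $d_q(\hat u,\psi_b)\le R+\varepsilon$ for all $b$ and $u$. Let $(b,b')$ be $(a_k,a)$ or $(a,a_k)$. By (\ref{eq:taum}) and Proposition \ref{prop:key} ii), for large $k$ and uniformly in $u\in B(b)$,
$$
D_p(\hat u,P_{b'}f)\le\varepsilon,\qquad d_q(P_{b'}f,\psi_{b'})\le R+2\varepsilon .
$$
Since $(\E^q(b'),d_q)$ is geodesic, $P_{b'}f$ is within $2\varepsilon$ of $B(b')$ for $d_q$, hence within $C\varepsilon$ for $d_p$. So the Hausdorff distance between $B(a_k)$ and $B(a)$ is at most $(2+C)\varepsilon$ for large $k$.
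\end{proof}

\begin{rem}\label{rem:sharp}
Let $\chi\le\psi$ be distinct $\theta$-psh model type envelopes of positive mass, and put $u_t:=\max(\chi,\psi-t)$ for $t\geq0$. Then $P_\theta[\chi](u_t)=\chi=P_\theta[\chi](\psi)$. The distance $d_p(u_t,\psi)$ is continuous in $t$, and it tends to infinity because $\chi\notin\E^1(X,\theta,\psi)$. So, however close $\chi$ is to $\psi$, the projection $P_\theta[\chi]$ identifies two points at distance $R$ in the $d_p$-ball of radius $R$ around $\psi$. It is therefore never an almost isometry on these balls, even along decreasing sequences.
\end{rem}

\begin{thebibliography}{BBEGZ19}
\small
\bibitem[BBEGZ19]{BBEGZ19} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).
\bibitem[Ber09]{Ber09} B. Berndtsson, \emph{Probability measures related to geodesics in the space of K\"ahler metrics}, arXiv:0907.1806.
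\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).
\bibitem[Dar15]{Dar15} T. Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).
\bibitem[Dar19]{Dar19} T. Darvas, \emph{Geometric pluripotential theory on K\"ahler manifolds}, arXiv:1902.01982.
\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE 11 (2018).
\bibitem[DDL21a]{DDL21a} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. 379 (2021).
\bibitem[DDL21b]{DDL21b} T. Darvas, E. Di Nezza, C. H. Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. 771 (2021).
\bibitem[DDL23]{DDL23} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Relative pluripotential theory on compact K\"ahler manifolds}, arXiv:2303.11584 (numbering as in the arXiv version).
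\bibitem[DLR20]{DLR20} T. Darvas, C. H. Lu, Y. A. Rubinstein, \emph{Quantization in geometric pluripotential theory}, Comm. Pure Appl. Math. 73 (2020).
\bibitem[DX24]{DX24} T. Darvas, M. Xia, \emph{The volume of pseudoeffective line bundles and partial equilibrium}, Geom. Topol. 28 (2024).
\bibitem[DL20]{DL20} E. Di Nezza, C. H. Lu, \emph{$L^p$ metric geometry of big and nef cohomology classes}, Acta Math. Vietnam. 45 (2020).
\bibitem[DNT21]{DNT21} E. Di Nezza, S. Trapani, \emph{Monge-Amp\`ere measures on contact sets}, Math. Res. Lett. 28 (2021).
\bibitem[DV22]{DV22} H.-S. Do, D.-V. Vu, \emph{Quantitative stability for the complex Monge-Amp\`ere equations}, arXiv:2209.00248.
\bibitem[GZ05]{GZ05} V. Guedj, A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005).
\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26 (2017).
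\bibitem[Gup24]{Gup24} P. Gupta, \emph{Complete geodesic metrics in big classes}, arXiv:2401.01688.
\bibitem[PSWZ26]{PSWZ26} K. Pang, H. Sun, Z. Wang, X. Zhou, \emph{Capacity stability of complex Monge-Amp\`ere equations with moving prescribed singularities}, arXiv:2607.12797.
\bibitem[Tru19]{Tru19} A. Trusiani, \emph{$L^1$ metric geometry of potentials with prescribed singularities on compact K\"ahler manifolds}, arXiv:1909.03897.
\bibitem[Tru20]{Tru20} A. Trusiani, \emph{The strong topology of $\omega$-plurisubharmonic functions}, arXiv:2002.00665.
\bibitem[WN19]{WN19} D. Witt Nystr\"om, \emph{Monotonicity of non-pluripolar Monge-Amp\`ere masses}, Indiana Univ. Math. J. 68 (2019).
\bibitem[Xia19]{Xia19} M. Xia, \emph{Mabuchi geometry of big cohomology classes with prescribed singularities}, arXiv:1907.07234.
\bibitem[Xia26]{Xia26} M. Xia, \emph{Singularities in global pluripotential theory}, arXiv:2611.33697.
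\end{thebibliography}

\end{document}
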